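\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}

\title{Classification of gradient Ricci solitons with radially harmonic or half harmonic Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the classification of gradient Ricci solitons $(M^n,g,f)$ with harmonic Weyl curvature needs only a part of the equation $\delta W=0$. For every $n\ge4$ we classify locally the solitons whose Cotton tensor satisfies $C(\nabla f,\cdot,\cdot)=0$. They have harmonic Weyl curvature, except for a family of incomplete radially flat solitons, and this exception does occur for all $n\ge 6$. For $n=4$ we prove that $\delta W^+=0$ implies $\delta W=0$, with no completeness, curvature or asymptotic assumption.

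The complete solitons are then classified under either hypothesis. In particular, a complete four dimensional steady soliton with half harmonic Weyl curvature is Ricci flat or the Bryant soliton.
\end{abstract}

\section{Introduction}

A gradient Ricci soliton, or GRS, is a connected Riemannian manifold $(M^n,g)$ with a function $f$ and a constant $\lambda$ such that
\begin{equation}\label{grs}
\nabla df+r=\lambda g ,
\end{equation}
where $r$ is the Ricci tensor. It is shrinking, steady or expanding as $\lambda>0$, $\lambda=0$ or $\lambda<0$. We assume completeness only where we say so.

Many classification theorems for GRS start from a condition on the Weyl tensor $W$. For complete steady solitons, the case $W=0$ was settled in \cite{CC1,CM}, and the four dimensional case $W^+=0$ in \cite{CW}. Bach-flat shrinking solitons were classified in \cite{CC2}. The condition ${\rm div}^4W=0$ was treated in \cite{CMM}, with curvature assumptions for steady and expanding solitons of dimension $n\ge4$. For radial conditions different from ours, see \cite{LY,YZM}.

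A complete shrinking GRS with harmonic Weyl curvature, $\delta W=0$, is rigid \cite{FG,MS}. Here {\it rigid} means a quotient of the product of an Einstein manifold and a Gaussian soliton. Kim classified all GRS with $\delta W=0$, both locally and in the complete case, first for $n=4$ \cite{K1} and then for $n\ge4$ \cite{K2}. F.~Li \cite{Li} obtained the classification for multiply warped metrics, and Borges, Hor\'acio and dos Santos \cite{BHS} revisited the local structure.

In dimension four it is natural to assume only {\it half harmonic} Weyl curvature, that is, $\delta W^+=0$ for some orientation. Wu, Wu and Wylie \cite{WWW} classified the complete shrinking solitons of this kind. Cao and Xie \cite{CX} record the steady case as open. They settle it for asymptotically cylindrical solitons, and they treat expanding solitons asymptotic to a non-flat Euclidean cone.

We weaken the hypothesis of Kim's theorems in two ways. Let $R$ be the scalar curvature and $S=r-\frac{R}{2(n-1)}g$. The divergence $\delta W$ is a nonzero constant multiple of the Cotton tensor
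\[
C(X,Y,Z)=(\nabla_XS)(Y,Z)-(\nabla_YS)(X,Z).
\]
We say that a GRS has {\it radially harmonic Weyl curvature} if
\[
C(\nabla f,\cdot,\cdot)=0 .
\]
This involves on the order of $n^2$ components of $C$, out of a total on the order of $n^3$. Our first result is the local classification under this condition.

\begin{theorem}\label{local}
Let $(M^n,g,f)$, $n\ge4$, be a GRS with radially harmonic Weyl curvature. Then either {\rm (i)} holds, or each point of the open dense set $\{\nabla f\ne0\}$ has a neighborhood $I\times\Sigma^{n-1}$, $s\in I\subset\mathbb R$, on which one of {\rm (ii)--(iv)} holds after a constant is added to $f$.

\smallskip
{\rm (i)} $f$ is constant and $g$ is Einstein.

\smallskip
{\rm (ii)} $\lambda\ne0$, $f=\frac\lambda2s^2$, $g=ds^2+s^2g_1+g_2$ and $r=\lambda g_2$. Here $g_1+g_2$ is a metric on $\Sigma$, split along two complementary orthogonal foliations with minimal leaves. The scalar curvature is constant, and all planes containing $\nabla f$ have zero curvature.

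\smallskip
{\rm (iii)} $f=f(s)$ and $g=ds^2+u(s)^2\tilde g$, where $\tilde g$ is Einstein.

\smallskip
{\rm (iv)} $\lambda=0$, $n\ne5$, $f=\frac{2(n-3)}{n-1}\ln s$ and
$g=ds^2+s^{\frac{2(n-3)}{n-1}}dx^2+s^{\frac4{n-1}}\tilde g$, where $\tilde g$ is Ricci flat of dimension $n-2$.

\smallskip
In cases {\rm (i)}, {\rm (iii)} and {\rm (iv)} we have $\delta W=0$. In case {\rm (ii)}, $\delta W=0$ if and only if the two foliations are parallel, so that $g$ is locally the product of a Ricci flat cone and an Einstein manifold. This always holds for $n=4$, and it can fail for every $n\ge6$.
\end{theorem}

When $\delta W=0$ this gives Theorem 1 of \cite{K2}. It also shows that the radial equations imply all of $\delta W=0$ whenever $\lambda=0$ or $R$ is not constant. The other contraction would not suffice: $C(\cdot,\cdot,\nabla f)=0$ only says that $dR\wedge df=0$, which holds on every soliton of cohomogeneity one.

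For half harmonic Weyl curvature there is no exceptional family.

\begin{theorem}\label{half}
A four dimensional GRS, not necessarily complete, with $\delta W^+=0$ has $\delta W=0$. Hence it is locally described by Theorem \ref{local}, with a Riemannian product in case {\rm (ii)}.
\end{theorem}

For complete solitons we obtain the following. It removes the asymptotic hypotheses on half harmonic solitons in \cite{CX} and answers the steady question stated there.

\begin{theorem}\label{complete}
Let $(M^n,g,f)$, $n\ge4$, be a complete GRS. Suppose that its Weyl curvature is radially harmonic, or that $n=4$ and it is half harmonic. Then $\delta W=0$, and the following hold.

\smallskip
{\rm (a)} If $\lambda=0$, then $g$ is Ricci flat or, up to scaling, the Bryant soliton.

\smallskip
{\rm (b)} If $\lambda>0$, the soliton is rigid.

\smallskip
{\rm (c)} If $\lambda<0$, the soliton is rigid, or rotationally symmetric on $\mathbb R^n$, or a quotient of a warped product $\mathbb R\times_u\Sigma$ with $\Sigma$ Einstein.
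\end{theorem}

The earlier local proofs use the fact that $S$ is a Codazzi tensor to control the connection. We do not have this tool. Under either of our hypotheses, however, the shape operator of the level sets of $f$ satisfies a Riccati equation with scalar coefficients.

For Theorem \ref{local} we borrow from \cite{K2} the idea of solving this equation by reduction of order and comparing rational functions of the resulting parameter. The Ricci curvatures of the level sets now contain additional terms, with poles of order four, which measure the non-integrability of the principal distributions. Their coefficients have opposite signs, and we show that the soliton equation forbids this. One resonance, in dimension nine, needs a longer expansion. For Theorem \ref{half} the Riccati equation comes from the Bianchi identity on $\Lambda^+$, and the problem reduces to an overdetermined system of ordinary differential equations.

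Section 2 collects formulas valid under both hypotheses. Sections 3 and 4 study the level sets in the radially harmonic case. Section 5 excludes three or more distinct principal curvatures. Section 6 treats two and proves Theorem \ref{local}. Section 7 proves Theorem \ref{half}, and Section 8 proves Theorem \ref{complete}.

\section{Preliminaries}

We put $m=n-1$ and $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We identify symmetric tensors with endomorphisms, and a scalar with that multiple of the identity. On a GRS, $g$ and $f$ are real analytic in harmonic coordinates \cite{Iv}. So $\{\nabla f\ne0\}$ is dense unless $f$ is constant. We use the standard identities
\begin{equation}\label{ham}
dR=2r(\nabla f,\cdot),\qquad R+|\nabla f|^2-2\lambda f={\rm constant}.
\end{equation}
For $n=4$, the equation $\delta W^+=0$ means that the 2-form $C(\cdot,\cdot,Z)$ is anti-self-dual for every $Z$. The half harmonic case of the next lemma is in \cite[Lemma 2.4]{WWW}.

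\begin{lemma}\label{rect}
If a GRS has radially harmonic or half harmonic Weyl curvature, then $dR\wedge df=0$.
\end{lemma}

\begin{proof}
Differentiating (\ref{grs}) gives
\begin{equation}\label{cot}
C(X,Y,Z)=-\langle\Rm(X,Y)\nabla f,Z\rangle-\frac{dR(X)\langle Y,Z\rangle-dR(Y)\langle X,Z\rangle}{2m}.
\end{equation}
Thus $C(\cdot,\cdot,\nabla f)=-\frac1{2m}dR\wedge df$. In the first case the contraction of this form with $\nabla f$ vanishes. In the second case it is decomposable and anti-self-dual. Either way it is zero.
\end{proof}

Assume $dR\wedge df=0$, and work near a point where $\nabla f\ne0$. By (\ref{ham}), $|\nabla f|$ is locally a function of $f$. So $N=\nabla f/|\nabla f|$ is the gradient of a function $s$, and $\nabla_NN=0$. The flow of $N$ gives a neighborhood $I\times\Sigma$, with $\Sigma$ connected, on which $g=ds^2+g_s$ and $f=f(s)$.

A prime denotes $\nabla_N$, and a bar refers to the metric $g_s$ of a level set. On vectors tangent to the level sets put $h=\nabla N$ and $J=\Rm(\cdot,N)N$. We set
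\[
\phi=f'>0,\qquad H=\tr h,\qquad K=\tfrac1m\tr J,\qquad \xi=H-\phi .
\]

\begin{lemma}\label{basic}
The functions $R$, $K$, $H$ and $|h|^2$ depend only on $s$, and
\begin{gather}
\phi'=\lambda-mK,\qquad R=n\lambda-\phi'-\phi H,\qquad R'=2mK\phi,\label{b1}\\
h'+h^2=-J,\qquad \overline{\rm div}\,h=0,\label{b2}\\
\bar r=\lambda+h'+\xi h,\qquad \xi'=-\lambda-|h|^2,\label{b3}\\
(\xi^2-|h|^2-\bar R)'=2\lambda\phi.\label{b4}
\end{gather}
For $X,Y,Z$ tangent to a level set, $C(\cdot,\cdot,N)=0$ and
\begin{equation}\label{b5}
\begin{split}
C(N,Y,Z)&=\phi\langle(J-K)Y,Z\rangle,\\
C(X,Y,Z)&=-\phi\langle\Rm(X,Y)N,Z\rangle=-\phi\langle(\bar\nabla_Xh)Y-(\bar\nabla_Yh)X,Z\rangle .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{grs}), $N$ is a Ricci eigenvector with eigenvalue $\lambda-\phi'$, and $r=\lambda-\phi h$ on $N^\perp$. With (\ref{ham}) this gives (\ref{b1}), so $K$ and $H$ depend only on $s$. The equations (\ref{b2}) are the Riccati equation and the contracted Codazzi equation. The trace of the first is $H'=-mK-|h|^2$, which gives the formula for $\xi'$.

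The Gauss equation $\bar r=r-J+Hh-h^2$ gives the formula for $\bar r$. Its trace and (\ref{b1}) give $\xi^2-|h|^2-\bar R=R+\phi^2-2m\lambda$, so (\ref{b4}) follows from (\ref{ham}). Finally, (\ref{b5}) follows from (\ref{cot}), (\ref{b1}) and the Codazzi equation.
\end{proof}

The system (\ref{b3}) is familiar from solitons of cohomogeneity one \cite{DW}, but we assume no symmetry. We also need the Ricci tensor in an arbitrary orthonormal frame $E_a$ of a level set. Put $c_{abc}=\langle[E_a,E_b],E_c\rangle$ and $\eta_a=\sum_bc_{abb}$. The Koszul formula gives
\begin{equation}\label{frame}
\bar r(E_a,E_a)=\sum_{b,c}\Big(\tfrac14c_{bca}^2-\tfrac12c_{abc}^2-\tfrac12c_{abc}c_{acb}\Big)+E_a\eta_a+\sum_b(E_b-\eta_b)c_{baa}.
\end{equation}
For constant $c_{abc}$ this is the usual formula for left-invariant metrics \cite[Chapter 7]{Be}.

\section{Radially harmonic Weyl curvature in an adapted frame field}

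In Sections 3--6 the Weyl curvature is radially harmonic. By (\ref{b5}) this means $J=K$, so
\begin{equation}\label{ric}
h'+h^2=-K(s).
\end{equation}

\begin{lemma}\label{form}
The distinct eigenvalues $\zeta_1,\dots,\zeta_p$ of $h$ depend only on $s$. There is a splitting $T\Sigma=D_1\oplus\dots\oplus D_p$, independent of $s$ and orthogonal for each $g_s$, such that
\[
g_s=\sum_iu_i(s)^2g_0|_{D_i},\qquad u_i''=-Ku_i,\qquad h|_{D_i}=\zeta_i=u_i'/u_i .
\]
\end{lemma}

\begin{proof}
Normalize $s$ so that $0\in I$. Let $\alpha,\beta$ solve $u''=-Ku$ with initial data $(1,0)$ and $(0,1)$. In a parallel frame along an integral curve of $N$, the differential of the flow is $\alpha+\beta h_0$, where $h_0=h|_{s=0}$. Its determinant is $\exp\int_0^sH$, which does not depend on the point of $\Sigma$. As $\beta/\alpha$ is not constant, the characteristic polynomial of $h_0$ is constant on $\Sigma$. Take the $D_i$ to be the eigenspaces of $h_0$, and $u_i=\alpha+\zeta_i(0)\beta$.
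\end{proof}

Put $d_i=\dim D_i$. By (\ref{b3}), $\bar r$ acts on $D_i$ as the scalar
\begin{equation}\label{rho}
\rho_i=\lambda+\zeta_i'+\xi\zeta_i=\lambda-K+\xi\zeta_i-\zeta_i^2 .
\end{equation}

Suppose $p\ge2$. Choose a positive solution $w$ of $w''=-Kw$ proportional to no $u_i$, and a function $\tau$ with $\tau'=w^{-2}$. Then $u_i$ is a constant multiple of $w(\tau-\tau_i)$, where the $\tau_i$ are distinct real numbers. We regard $F=\tau'$ as a function of $\tau$. Then
\begin{equation}\label{zeta}
\frac d{ds}=F\frac d{d\tau},\qquad \zeta_i=-\frac{F_\tau}2+\frac F{\tau-\tau_i}.
\end{equation}
For $i\ne j$, the difference $\zeta_i-\zeta_j$ is a nonzero constant times $1/(u_iu_j)$.

Take a $g_0$-orthonormal frame $e_a$ of $\Sigma$ adapted to the splitting, with structure functions $c_{abc}$. At a fixed point of $\Sigma$ put
\[
B_{jk}^i=\sum_{e_a\in D_j,\ e_b\in D_k,\ e_c\in D_i}c_{abc}^2\ \ge0\qquad(i\ne j,k).
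\]
The distribution $D_j$ is integrable exactly when $B_{jj}^i=0$ for all $i\ne j$ at every point.

\begin{lemma}\label{ricci}
Let $p\ge 2$. Each $D_i$ has zero mean curvature in $(\Sigma,g_s)$. At each point of $\Sigma$ there are numbers $A_i$, independent of $s$, with
\begin{equation}\label{main}
d_i\rho_i=\frac{A_i}{u_i^2}+\frac14\sum_{j,k\ne i}B_{jk}^i\frac{u_i^2}{u_j^2u_k^2}-\frac12\sum_j\sum_{k\ne i,j}B_{ij}^k\frac{u_k^2}{u_i^2u_j^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $u_a=u_i$ if $e_a\in D_i$. The $g_s$-orthonormal frame $E_a=e_a/u_a$ has structure functions $c_{abc}u_c/(u_au_b)$. For $e_b\in D_i$,
\[
0=(\overline{\rm div}\,h)(E_b)=\frac1{u_i}\sum_{j\ne i}(\zeta_j-\zeta_i)\sum_{e_a\in D_j}c_{baa}.
\]
The functions $1/u_j$ are linearly independent. Hence $\sum_{e_a\in D_j}c_{baa}=0$ whenever $e_b\notin D_j$, which is the first claim.

Now sum (\ref{frame}) over $e_a\in D_i$. The third and fourth terms are multiples of $u_i^{-2}$. So is the last, because only $e_b\in D_i$ contributes to the sum. In the first two terms, the contributions of brackets $[D_i,D_k]$ projected to $D_i$, $k\ne i$, cancel. The brackets $[D_i,D_k]$ projected to $D_k$, including $k=i$, contribute multiples of $u_i^{-2}$. What remains is (\ref{main}).
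\end{proof}

\begin{lemma}\label{flat}
If $K\equiv0$ and $p\ge2$, then $p=2$ and $\lambda\ne0$. After renumbering and translating $s$, we have $\zeta_1=1/s$, $\zeta_2=0$ and $\phi=\lambda s$.
\end{lemma}

\begin{proof}
By (\ref{b1}), $\phi'=\lambda$ and $\phi H$ is constant. By (\ref{ric}), each nonzero $\zeta_i$ has the form $1/(s-s_i)$, with distinct $s_i$. Since the rational function $\phi H$ has no pole, the nonzero affine function $\phi$ vanishes at each $s_i$. So there is exactly one $s_i$, and the lemma follows.
\end{proof}

\section{Analysis of the poles of the Ricci tensor}

Let $p\ge2$ and $\hat\rho_i=\rho_i/F$. By (\ref{main}), $\hat\rho_i$ is a real rational function of $\tau$. It is $O(\tau^{-2})$ at infinity, and its poles lie among the $\tau_j$. At $\tau_j$, poles of order greater than two come only from the coefficients $B_{jj}^k$.

\begin{lemma}\label{pole}
If $F$ is an algebraic function of $\tau$, then $B_{jj}^i=0$ for all $i\ne j$.
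\end{lemma}

\begin{proof}
By (\ref{rho}), $\xi=\zeta_1+\zeta_2+(\rho_1-\rho_2)/(\zeta_1-\zeta_2)$. So $\xi$ and all $\zeta_l$ lie in the differential field $\mathbb C(\tau,F)$. Embed this field in the field of Puiseux series in $t=\tau-\tau_j$. The identities
\[
\xi_\tau=-\frac{\lambda+|h|^2}{F},\qquad \hat\rho_l=\frac\lambda F+(\zeta_l)_\tau+\xi\frac{\zeta_l}F
\]
remain valid there, with $|h|^2=\sum d_l\zeta_l^2$. Write $F=ct^{-k}+\cdots$, where $c\ne0$ and $k\in\mathbb Q$. By (\ref{zeta}),
\[
\zeta_l=\tfrac c2\,\epsilon_lt^{-k-1}+o(t^{-k-1}),\qquad \epsilon_j=k+2,\quad\epsilon_l=k\ \ (l\ne j).
\]
Put $\Lambda=d_j(k+2)^2+(m-d_j)k^2$. If $k>-1$, we obtain
\begin{equation}\label{lead}
\xi=\frac{c\Lambda}{4(k+1)}t^{-k-1}+\cdots,\qquad
\hat\rho_l=c\,\epsilon_l\frac{\Lambda-4(k+1)^2}{8(k+1)}t^{-k-2}+o(t^{-k-2}).
\end{equation}

Suppose some $B_{jj}^i$ is nonzero. Then $d_j\ge2$. By (\ref{main}), $\hat\rho_j$ has a pole of order four with negative leading coefficient, while the coefficient of $t^{-4}$ in $\hat\rho_i$ is positive. So $\hat\rho_i/\hat\rho_j$ has a negative limit at $t=0$. We show that the limit must be $\frac12$.

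{\it Case $k>-1$.} By (\ref{lead}), $k\ge2$. If $d_j\ge3$, then $\Lambda>4(k+1)^2$. If $d_j=2$, then $\Lambda-4(k+1)^2=(m-4)k^2+4$, which vanishes only for $m=3$, $k=2$. So $k>2$ would produce a pole of order greater than four. Hence $k=2$, the displayed coefficient of $\hat\rho_j$ is nonzero, and the limit is $\epsilon_i/\epsilon_j=\frac12$.

{\it Case $k\le-1$.} If $k=-1$ or $\lambda=0$, then $\xi_\tau=O(t^{-1})$. A Puiseux series has no logarithmic term, so $\xi=O(1)$ and $\hat\rho_j=O(t^{-1})$, which is impossible. Otherwise $\xi=-\frac\lambda{c(k+1)}t^{k+1}+\cdots$, and
\[
\hat\rho_l=\frac\lambda c\Big(1-\frac{\epsilon_l}{2(k+1)}\Big)t^k+o(t^k).
\]
For $l=j$ the coefficient is nonzero. So $k=-4$, and the limit is $\frac13/\frac23=\frac12$.
\end{proof}

\section{At least three distinct principal curvatures}

In this section we assume $p\ge3$ and derive a contradiction. Put $z_i=1/(\tau-\tau_i)$. By (\ref{rho}) and (\ref{zeta}), $\hat\rho_i=P+Qz_i-Fz_i^2$, with $P$ and $Q$ independent of $i$. Taking the second divided difference for any three indices, say $1,2,3$, we get
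\begin{equation}\label{dd}
F=-(\tau-\tau_1)(\tau-\tau_2)(\tau-\tau_3)\sum_{\rm cyclic}\frac{(\tau-\tau_1)\hat\rho_1}{(\tau_1-\tau_2)(\tau_1-\tau_3)}.
\end{equation}
So $F$ is rational and is $O(\tau^2)$ at infinity. By Lemma \ref{pole}, the poles of the $\hat\rho_i$ have order at most two. Then (\ref{dd}) shows that the finite poles of $F$ are simple and lie among the $\tau_j$.

\begin{lemma}\label{poly}
$F$ is a polynomial of degree at most two.
\end{lemma}

\begin{proof}
Suppose $F=c/t+\cdots$ with $t=\tau-\tau_j$ and $c\ne0$. As $\hat\rho_j$ has no triple pole, (\ref{lead}) with $k=1$ gives $8d_j+m=16$. Hence $d_j=1$ and $m=8$.

Let $\sigma=\int_0^tdt/F=t^2/(2c)+\cdots$. All our functions are Laurent series in $\sigma^{1/2}$, the prime is $d/d\sigma$, and $F=O(\sigma^{-1/2})$. Put
\[
a=\zeta_j,\qquad b=\tfrac17\sum_{l\ne j}d_l\zeta_l,\qquad V=\tfrac17\sum_{l\ne j}d_l(\zeta_l-b)^2,\qquad \rho=\tfrac17\sum_{l\ne j}d_l\rho_l .
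\]
Since $p\ge3$, the real numbers $z_l(\tau_j)$, $l\ne j$, are not all equal. So (\ref{zeta}) gives $V=v/\sigma+O(\sigma^{-1/2})$ with $v\ne0$.

When (\ref{main}) is summed over $i\ne j$, the terms with $u_j$ in the denominator cancel in pairs. Hence $\rho=O(F)=O(\sigma^{-1/2})$. From (\ref{ric}), (\ref{rho}) and (\ref{b3}) we get
\begin{equation}\label{three}
\begin{gathered}
(a-b)'=b^2-a^2+V,\qquad b'+\xi b=O(\sigma^{-1/2}),\\
\xi'=-\lambda-a^2-7b^2-7V .
\end{gathered}
\end{equation}
Since $\phi=H-\xi=O(\sigma^{-1})$, (\ref{b4}) gives $\xi^2-|h|^2-\bar R=O(1)$. Here $|h|^2=a^2+7b^2+7V$ and
\[
\bar R=(\rho_j-\rho)+8\rho=\xi(a-b)-a^2+b^2+V+8\rho .
\]
Therefore
\begin{equation}\label{four}
\xi^2-\xi(a-b)-8b^2-8V=O(\sigma^{-1/2}).
\end{equation}

By (\ref{zeta}) and (\ref{lead}) we may write
\[
(a,b,\xi)=(\tfrac34,\tfrac14,1)\sigma^{-1}+(a_1,b_1,\xi_1)\sigma^{-1/2}+(a_2,b_2,\xi_2)+\cdots .
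\]
The terms of order $\sigma^{-3/2}$ in (\ref{three}) give $a_1=0$, $\xi_1=-2b_1$ and $\xi_1=7b_1$. So $a_1=b_1=\xi_1=0$. The terms of order $\sigma^{-1}$ give
\[
b_2-3a_2+2v=0,\qquad 4b_2+\xi_2=0,\qquad 3a_2+7b_2+14v=0 ,
\]
so $(a_2,b_2,\xi_2)=(0,-2v,8v)$. The coefficient of $\sigma^{-1}$ on the left of (\ref{four}) is then
\[
\tfrac32\xi_2-a_2-3b_2-8v=10v\ne0,
\]
a contradiction.
\end{proof}

\begin{prop}\label{atmost}
If the Weyl curvature is radially harmonic, then $p\le2$.
\end{prop}

\begin{proof}
Suppose $p\ge3$. From $w''=-Kw$ we get $K=\frac12FF_{\tau\tau}-\frac14F_\tau^2$. By Lemma \ref{poly} this is a constant, namely $-\frac14$ times the discriminant of $F$. It is nonzero by Lemma \ref{flat}, so $F$ has a simple complex zero.

The functions $\phi=H-\xi$ and $R$ are rational in $\tau$, so their $\tau$-derivatives have no residues. By (\ref{b1}), $\phi_\tau=(\lambda-mK)/F$. Hence $\lambda=mK$, and $\phi$ is a positive constant. But then $R_\tau=2mK\phi/F$ has a nonzero residue.
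\end{proof}

\section{Exactly two distinct principal curvatures}

Let $p=2$. Put $a=\zeta_1$, $b=\zeta_2$, $x=a+b$, $y=a-b$ and $L=K-ab$. By (\ref{ric}),
\begin{equation}\label{two}
y'=-xy,\qquad x'=-2L-x^2,\qquad (ab)'=-(L+2ab)x .
\end{equation}
Let $z=u_1/u_2$, so that $z'=yz$, and let a dot denote $z\,d/dz$. As $yu_1u_2$ is a nonzero constant, (\ref{main}) gives $\rho_i=y\varrho_i(z)$ with
\[
\varrho_1=\mu_1z^{-1}+d_2\beta_1z^3-2d_2\beta_2z^{-3},\qquad
\varrho_2=\mu_2z-2d_1\beta_1z^3+d_1\beta_2z^{-3}.
\]
Here the $\mu_i$ are constants, and $\beta_1,\beta_2$ are nonzero multiples of $B_{22}^1,B_{11}^2$ respectively. Put
\[
\Phi=\varrho_1-\varrho_2,\qquad \Psi=\varrho_1+\varrho_2+\dot\Phi=4m(\beta_1z^3+\beta_2z^{-3}).
\]
From (\ref{rho}) we get $\xi=x+\Phi$, and then
\begin{equation}\label{Lphi}
L=\lambda+b\varrho_1-a\varrho_2,\qquad \phi=(d_1-1)a+(d_2-1)b-\Phi .
\end{equation}
Also $2L=2\lambda+x\Phi-y(\varrho_1+\varrho_2)$. So the equation $\xi'=-\lambda-|h|^2$ becomes
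\begin{equation}\label{G1}
G_1:=x\phi-mab+y\Psi-\lambda=0 .
\end{equation}
Differentiating, with (\ref{two}) and $\phi'=\lambda-mL-mab$, gives $G_1'=-xG_1-2L\phi+y^2\dot\Psi$. Hence
\begin{equation}\label{G2}
G_2:=2L\phi-y^2\dot\Psi=0 .
\end{equation}
For $\Psi=0$ these two identities appear in \cite[Section 8]{K2}.

\begin{lemma}\label{int}
The distributions $D_1$ and $D_2$ are integrable.
\end{lemma}

\begin{proof}
Suppose not. By symmetry assume $\beta_1\ne0$ at some point, so that $d_2\ge2$. By (\ref{Lphi}), $G_1$ and $G_2$ are polynomials of degree at most two in $(a,b)$ over the field $\mathbb C(z)$. Explicitly,
\begin{gather*}
G_1=q(a,b)+(\Psi-\Phi)a-(\Psi+\Phi)b-\lambda,\\
q(a,b):=(d_1-1)a^2-2ab+(d_2-1)b^2 .
\end{gather*}
The coefficients of $z^3$ in $\Psi-\Phi$ and $\Psi+\Phi$ are $\beta_1P$ and $\beta_1Q$, where $P=2d_1+3d_2$ and $Q=6d_1+5d_2$. So the coefficient of $z^6$ in the determinant of the conic $G_1$ is $-\frac14\beta_1^2q(Q,P)$. If $d_1\ge2$, then $q(Q,P)\ge(Q-P)^2>0$. If $d_1=1$, then $q(Q,P)=P(3d_2-14)(d_2+1)\ne0$. Thus $G_1$ is irreducible over the algebraic closure of $\mathbb C(z)$.

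The linear part of $G_1$ in $(a,b)$ has leading term $\beta_1(Pa-Qb)z^3$. That of $G_2$ has leading term $-2\beta_1^2(2d_1+d_2)(2d_1a+d_2b)z^6$. These are not proportional, so $G_1$ does not divide $G_2$. By B\'ezout's theorem, $a$ and $b$ are algebraic over $\mathbb C(z)$.

Now $z$ is a fractional linear function of $\tau$, and by (\ref{zeta})
\[
F=y\,\frac{(\tau-\tau_1)(\tau-\tau_2)}{\tau_1-\tau_2}.
\]
So $F$ is algebraic, and Lemma \ref{pole} gives $\beta_1=0$, a contradiction.
\end{proof}

By Lemmas \ref{ricci} and \ref{int}, both distributions are tangent to foliations with minimal leaves. If $d_i=1$, a unit field $e$ spanning $D_i$ is therefore geodesic in the level set and normal to minimal hypersurfaces. The traced Riccati equation for these hypersurfaces gives
\begin{equation}\label{line}
\rho_i=-|\bar\nabla e|^2 .
\end{equation}

\begin{prop}\label{twotypes}
If $p=2$, the soliton is locally of type {\rm (ii)} or {\rm (iv)} in Theorem \ref{local}.
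\end{prop}

\begin{proof}
If $K\equiv0$, Lemmas \ref{ricci}, \ref{flat} and \ref{int} give type (ii), after replacing $s$ by $|s|$ and rescaling $g_0|_{D_1}$. The formula $r=\lambda g_2$ follows from (\ref{grs}).

Assume $K\not\equiv0$. Since $\Psi=0$, (\ref{G2}) gives $K=ab$. Thus $a'=-xa$, $b'=-xb$ and $x'=-x^2$.

Suppose $x\equiv0$. Then $a=-b$ is a nonzero constant, and (\ref{G1}) gives $\lambda=ma^2$. So $\phi'=2ma^2\ne0$. But the two expressions for $R'$ given by (\ref{b1}) now force $\phi=H$, which is constant. This is a contradiction.

Hence $x=1/s$ after a translation. So $a=\alpha/s$ and $b=\beta/s$, with $\alpha+\beta=1$, $\alpha\ne\beta$ and $\alpha\beta\ne0$. From (\ref{G1}) and (\ref{rho}),
\[
\phi=\lambda s+\frac{m\alpha\beta}s,\qquad
\rho_1=\lambda\beta+\frac{\alpha\,q(\alpha,\beta)}{s^2},\qquad
\rho_2=\lambda\alpha+\frac{\beta\,q(\alpha,\beta)}{s^2}.
\]
By (\ref{main}), $\rho_1$ is a constant multiple of $|s|^{-2\alpha}$. As $\alpha\ne0,1$, we get $\lambda=0$, $q(\alpha,\beta)=0$ and $\rho_1=\rho_2=0$.

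If both $d_i$ were at least two, then $q(\alpha,\beta)\ge(\alpha-\beta)^2>0$. So we may assume $d_1=1$. Then $\alpha=(m-2)/m$, $\beta=2/m$ and $m\ne4$. By (\ref{line}), $D_1$ is parallel in the Ricci flat level sets. This gives type (iv).
\end{proof}

The next example shows that the foliations in type (ii) need not be parallel.

\medskip
\noindent{\bf Example 1.} Let $n=k+4$ with $k\ge2$, and let $U(\theta)=\theta^{1-k}-\theta^2$ for $0<\theta<1$. For each $y\in\mathbb R$ consider
\[
\gamma_y=\frac{d\theta^2}{U}+U\,dz^2+\theta^2\big(e^{2y}dx_1^2+e^{-2y}dx_2^2+dx_3^2+\dots+dx_k^2\big).
\]
Its Ricci eigenvalues are
\[
-\frac{U_{\theta\theta}}2-\frac{kU_\theta}{2\theta}=k+1,\qquad -\frac{U_\theta}\theta-\frac{(k-1)U}{\theta^2}=k+1 .
\]
So the cone $ds^2+s^2\gamma_y$ is Ricci flat. Put
\[
g=ds^2+s^2\gamma_y+dy^2,\qquad f=-s^2 .
\]
The slices $y={\rm constant}$ have shape operator $A=\nabla dy$. It has eigenvalues $1$ on $\partial_{x_1}$ and $-1$ on $\partial_{x_2}$, and it vanishes on the other coordinate directions. It is trace free and parallel along $\partial_y$. Its divergence on a slice is $-(\tr A)\,d\ln(s\theta)=0$.

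The Gauss, Codazzi and Riccati equations give $r=-2dy^2$. Also $\nabla df=-2(g-dy^2)$. So $(g,f)$ is a GRS with $\lambda=-2$, and
\[
C(X,Y,Z)=2\{dy(X)A(Y,Z)-dy(Y)A(X,Z)\}.
\]
This tensor is not zero, but $C(\nabla f,\cdot,\cdot)=0$.

\medskip
\noindent{\bf Proof of Theorem \ref{local}:}
Suppose $f$ is not constant. If $p=1$, Lemma \ref{form} and (\ref{rho}) give type (iii). Otherwise Propositions \ref{atmost} and \ref{twotypes} give type (ii) or (iv).

By (\ref{b5}), $C=0$ exactly when $h$ is a Codazzi tensor on the level sets. In types (iii) and (iv), $h$ is parallel on them. In type (ii), the eigenvalues of $h$ are constant on each level set, so $\langle(\bar\nabla_Xh)Y,Z\rangle=0$ whenever $Y,Z$ lie in the same $D_i$. Among any three eigenvectors, two lie in the same $D_i$. Hence $h$ is Codazzi if and only if it is parallel. Example 1 shows that this can fail for $n\ge6$.

It remains to consider type (ii) with $n=4$. By (\ref{rho}), $\rho_1=(d_1-1)/s^2$ and $\rho_2=\lambda$. If $d_1=1$, then (\ref{line}) shows that the splitting is parallel.

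Suppose $(d_1,d_2)=(2,1)$. The second fundamental form of a leaf of $D_1$ in a level set is trace free. It is divergence free by the Codazzi equation, and by (\ref{line}) its squared length is $-\lambda\ne0$. It is thus the real part of a holomorphic quadratic differential of constant nonzero length, so the leaf is flat. But the Gauss equation gives the leaf the curvature $\rho_1=1/s^2$. So this case does not occur.
\hfill\rule{.5em}{1em}

\section{Half harmonic Weyl curvature}

Let $n=4$ and $\delta W^+=0$, and keep the notation of Section 2. Take a positively oriented orthonormal frame $N,e_1,e_2,e_3$ parallel along $N$, with dual forms $ds,e^1,e^2,e^3$. In this section $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. Define the endomorphism $T$, the curl of $h$, by
\[
Te_i=\Rm(e_j,e_k)N=(\bar\nabla_{e_j}h)e_k-(\bar\nabla_{e_k}h)e_j .
\]
The hypothesis says $C(N,e_i,Z)+C(e_j,e_k,Z)=0$. By (\ref{b5}) this means
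\begin{equation}\label{JT}
J-K=T ,
\end{equation}
and Theorem \ref{half} amounts to $T=0$. Put $\psi=\phi'/\phi$ and $\eta=\frac12(H-\psi)$.

\begin{lemma}\label{ric2}
There is a function $c(s)$ such that
\begin{equation}\label{R2}
h'=h^2+(\eta-2H)h+c .
\end{equation}
The eigenvalues of $h$ depend only on $s$ and have constant multiplicities. The eigenspaces are parallel along $N$.
\end{lemma}

\begin{proof}
Put $\theta_i=e^j\wedge e^k$ and $\omega_i=ds\wedge e^i+\theta_i$. The $\omega_i$ form a basis of $\Lambda^+$. Let $\Omega_i$ be the image of $\omega_i$ under the curvature operator:
\[
\Omega_i(X,Z)=\langle\Rm(X,Z)e_i,N\rangle+\langle\Rm(X,Z)e_k,e_j\rangle .
\]
For $Z\perp N$, (\ref{JT}) gives $\Omega_i(N,Z)=\langle(J-T)e_i,Z\rangle=K\langle e_i,Z\rangle$. Hence
\[
\Omega_i-K\omega_i=\sum_lY_{il}\theta_l
\]
for a matrix $Y$. This matrix is symmetric because $T=J-K$ is. Its diagonal entries are
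\begin{align*}
Y_{ii}&=\sec(e_j,e_k)-\sec(N,e_i)\\
&=\tfrac12\{r(e_j,e_j)+r(e_k,e_k)-r(e_i,e_i)-r(N,N)\}=\phi(h_{ii}-\eta).
\end{align*}
This holds in every frame, so $Y=\phi(h-\eta)$.

The $\Lambda^+$-valued 2-forms $\Omega=\sum\Omega_i\otimes\omega_i$ and $\omega=\sum\omega_i\otimes\omega_i$ are $d^\nabla$-closed. For the first this is the second Bianchi identity, and the second is parallel. Thus
\[
d^\nabla(\Omega-K\omega)=-K'ds\wedge\omega .
\]
Contract with $N$. The frame is parallel along $N$, and $\iota_N(\Omega-K\omega)=0$, so we get $\mathcal L_N(\sum_lY_{il}\theta_l)=-K'\theta_i$. Since $\mathcal L_N\theta_i=\sum_l(H-h)_{il}\theta_l$, this reads
\[
Y'+Y(H-h)=-K' .
\]
Substituting $Y=\phi(h-\eta)$ gives (\ref{R2}).

By Lemma \ref{basic}, $\tr h$ and $\tr h^2$ depend only on $s$. Multiplying (\ref{R2}) by $h$ and taking the trace shows the same for $\tr h^3$, and hence for the eigenvalues. The remaining claims follow from uniqueness of solutions of (\ref{R2}).
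\end{proof}

We now choose the frame so that $he_i=\zeta_ie_i$, where the $\zeta_i$ need not be distinct. By (\ref{b2}), (\ref{JT}) and (\ref{R2}), $Te_i=-\sigma_ie_i$ with
\begin{equation}\label{sig}
\sigma_i=\zeta_i'+\zeta_i^2+K=2\zeta_i^2+(\eta-2H)\zeta_i+c+K .
\end{equation}
Put $y_i=\zeta_j-\zeta_k$ and $n_i=\langle[e_j,e_k],e_i\rangle$. From (\ref{R2}), and from the Jacobi identity with $[N,e_i]=-\zeta_ie_i$, we get
\begin{equation}\label{yn}
y_i'=(\eta-H-\zeta_i)y_i,\qquad n_i'=(2\zeta_i-H)n_i .
\end{equation}

\begin{prop}\label{tri}
The eigenvalues $\zeta_1,\zeta_2,\zeta_3$ cannot be pairwise distinct.
\end{prop}

\begin{proof}
Suppose they are. The off-diagonal entries of $T$ vanish, which gives $\bar\nabla_{e_i}e_i=0$. Put $\gamma_i=\langle\bar\nabla_{e_i}e_j,e_k\rangle$, so that $n_i=\gamma_j+\gamma_k$. The definition of $T$, together with (\ref{yn}) and (\ref{frame}), gives
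\begin{equation}\label{gam}
\sigma_i=\gamma_ky_k-\gamma_jy_j,\qquad \gamma_i'=-\zeta_i\gamma_i-\sigma_i,\qquad \bar r(e_i,e_i)=2\gamma_j\gamma_k .
\end{equation}
Put $q_i=\gamma_iy_i$, $\Theta=\sum q_i$ and $\Delta=-y_1y_2y_3\ne0$. We use the elementary identities
\[
\sum y_i=\sum\zeta_iy_i=0,\qquad\sum\zeta_i^2y_i=\Delta,\qquad\sum\zeta_i^3y_i=H\Delta ,
\]
and $\sum y_i^2=3|h|^2-H^2$. Computing $\sigma_j-\sigma_k$ from both (\ref{sig}) and (\ref{gam}) gives
\begin{equation}\label{qi}
3q_i=(\eta-2\zeta_i)y_i+\Theta .
\end{equation}
Consequently
\begin{equation}\label{mom}
3\sum\zeta_iq_i=H\Theta-2\Delta,\qquad 3\sum\zeta_i^2q_i=(\eta-2H)\Delta+|h|^2\Theta .
\end{equation}
By (\ref{sig}), $\sum\sigma_iy_i=2\Delta$ and $\sum\zeta_i\sigma_iy_i=\eta\Delta$. By (\ref{yn}) and (\ref{gam}), $q_i'=(\eta-H-2\zeta_i)q_i-\sigma_iy_i$. It follows that
\begin{equation}\label{TD}
\Theta'=(\eta-\tfrac53H)\Theta-\tfrac23\Delta,\qquad \Delta'=(3\eta-4H)\Delta .
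\end{equation}

Differentiate the first identity of (\ref{mom}), using (\ref{R2}) and its trace. The left and right sides give, respectively,
\begin{gather*}
(8H-8\eta)\Delta+(-|h|^2+2\eta H-3H^2+3c)\Theta,\\
(\tfrac{22}3H-6\eta)\Delta+(|h|^2+2\eta H-\tfrac{11}3H^2+3c)\Theta .
\end{gather*}
Hence
\begin{equation}\label{con1}
(3\eta-H)\Delta+(3|h|^2-H^2)\Theta=0 .
\end{equation}

By (\ref{b3}) and (\ref{R2}), $\bar r-h^2$ is a linear combination of $h$ and the identity. So $2\sum\gamma_j\gamma_ky_i=\Delta$. On the other hand, substituting $3\gamma_i=\eta-2\zeta_i+\Theta/y_i$ and then using (\ref{con1}),
\[
9\sum\gamma_j\gamma_ky_i=4\Delta-(3\eta-2H)\Theta-(3|h|^2-H^2)\frac{\Theta^2}\Delta=4\Delta+H\Theta .
\]
Therefore $\Delta=2H\Theta$, and in particular $H\Theta\ne0$. Now (\ref{con1}) gives $|h|^2=H\psi$. By (\ref{TD}), $\Theta'=(\eta-3H)\Theta$, so $H'=(2\eta-H)H=-H\psi$. Comparing with $H'=-3K-|h|^2$ yields $K=0$.

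Thus $\phi'=\lambda$, and $\lambda\ne0$ because $H\psi=|h|^2>0$. After translating $s$ we have $\psi=1/s$. Then $sH$, $s\eta$ and $s^2|h|^2$ are constant. The trace of (\ref{R2}) shows that $s^2c$ is constant. The trace of (\ref{R2}) multiplied by $h$ shows that $s^3\tr h^3$ is constant. So each $s\zeta_i$ is constant, and $y_i'/y_i=-1/s$. By (\ref{yn}), $\zeta_i=\eta-H+1/s$ for all $i$, a contradiction.
\end{proof}

\begin{prop}\label{bi}
If $\zeta_1\ne\zeta_2=\zeta_3$, then $T=0$.
\end{prop}

\begin{proof}
Put $a=\zeta_1$, $b=\zeta_2$, $x=a+b$ and $y=a-b$. Define $\nu(s)$ by $\sigma_2=\sigma_3=-\nu y$. Since $h=b+y\,e^1\otimes e_1$, the equations $Te_2=\nu ye_2$ and $Te_3=\nu ye_3$ say that
\[
\bar\nabla_{e_1}e_1=0,\qquad\bar\nabla_{e_2}e_1=-\nu e_3,\qquad\bar\nabla_{e_3}e_1=\nu e_2 .
\]
Hence $\sigma_1=2\nu y$ and $n_1=2\nu$. Also $e_1$ is a unit Killing field on each level set, so $\bar r(e_1,e_1)=2\nu^2$. By (\ref{sig}) and (\ref{yn}),
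\[
a'=-K-a^2+2\nu y,\qquad b'=-K-b^2-\nu y,\qquad\nu'=(a-2b)\nu .
\]
These give $y'=(3\nu-x)y$. Comparing with (\ref{yn}), we get $\psi=a-2b-6\nu$.

Put $v=b+3\nu$ and $\Pi=(a-\nu)(b+\nu)$. The equations $2\nu^2=\lambda+a'+\xi a$ and $\lambda=3K+\phi\psi$ yield
\begin{equation}\label{Pi}
K+\Pi=\phi v,\qquad\lambda=\phi(x+3\nu)-3\Pi .
\end{equation}
We have $\Pi'=-(K+\Pi)x=-\phi vx$ and
\[
(x+3\nu)'=-2K-a^2-b^2+\nu(4a-7b).
\]
Differentiating the second equation of (\ref{Pi}) and dividing by $\phi$, we obtain
\[
K=ab+5\nu y-9\nu^2 .
\]
This gives $v'=(3\nu-x)v$, so $v=\kappa y$ for a constant $\kappa$. With $t=\nu/y$, the first equation of (\ref{Pi}) becomes
\[
\kappa\,\frac\phi y=\ell(t):=8t^2-12\kappa t+2\kappa(\kappa+1).
\]

Suppose $\nu\not\equiv0$. Then $\nu$ is nowhere zero, so $\kappa\ne0$ and $\ell(t)\ne0$. The equations for $\nu$, $y$ and $\phi$ give
\[
t'=(\kappa+2-6t)\,ty,\qquad(\phi/y)'=(\kappa+2-12t)\,\phi .
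\]
Therefore
\[
t(\kappa+2-6t)\frac{d\ell}{dt}=(\kappa+2-12t)\,\ell .
\]
If $t$ is constant, then $\kappa+2=6t=12t$, contrary to $t\ne0$. Otherwise the last equation is a polynomial identity in $t$. Its constant term gives $\kappa(\kappa+1)(\kappa+2)=0$, while its $t^2$ term gives $\kappa=\frac14$. This contradiction shows that $\nu\equiv0$, and so $T=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{half}:}
If $f$ is constant, $g$ is Einstein and $\delta W=0$. Otherwise consider a point where $\nabla f\ne0$. If the three $\zeta_i$ are equal, $h$ is parallel on the level sets and $T=0$. In the remaining cases $T=0$ by Propositions \ref{tri} and \ref{bi}. By (\ref{JT}) and (\ref{b5}), $C=0$ on the dense set $\{\nabla f\ne0\}$, and hence on $M$. The local description follows from Theorem \ref{local}.
\hfill\rule{.5em}{1em}

\section{Complete gradient Ricci solitons}

We use a theorem of Petersen and Wylie \cite[Theorem 1.2]{PW}: a complete GRS is rigid if it has constant scalar curvature and all planes containing $\nabla f$ have zero curvature. Example 1 shows that this theorem has no local version.

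\medskip
\noindent{\bf Proof of Theorem \ref{complete}:}
In the half harmonic case, $\delta W=0$ by Theorem \ref{half}. In the radially harmonic case, Theorem \ref{local} gives $\delta W=0$ unless $M$ contains a region of type (ii). On such a region $dR=0$ and $\Rm(\cdot,\nabla f)\nabla f=0$. By analyticity these equations hold on all of $M$. The soliton is then rigid, so its Ricci tensor is parallel, and again $\delta W=0$.

The remaining assertions are now the known classifications of complete GRS with $\delta W=0$. Part (a) is \cite[Theorem 2]{K2}, part (b) is due to \cite{FG,MS}, and part (c) follows from \cite[Theorem 3]{K2}.
\hfill\rule{.5em}{1em}

\begin{remark}
{\rm Theorem \ref{local} does not decide whether an incomplete soliton of type (ii) with $\delta W\ne0$ exists in dimension five. All our arguments use the potential function, so they do not apply to non-gradient Ricci solitons.}
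\end{remark}

\end{document}
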